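\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\title{A short proof of erratic behavior for random walks\\
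in a Liouville quasi-periodic environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dolgopyat, Fayad and Saprykina proved that a one-dimensional random walk in a
generic symmetric quasi-periodic environment with Liouville frequency is
logarithmically localized at some times, Gaussian with almost linear drift at
others, and split between two distant places at yet others. We give a short
self-contained proof of their theorem. The environments are perturbed so that
either the potential or the drift is given by an exact formula. This removes the
estimates of ergodic sums, the periodic approximation and the renewal theory from
the argument.
\end{abstract}

\section{Introduction}

\subsection{Quasi-periodic random walks.}
Let $\T=\R/\Z$. A function $\fp\in C^\infty(\T,(0,1))$, an irrational number
$\alpha$ and a point $x\in\T$ form an \emph{environment} $(\fp,\alpha,x)$. The
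walk in this environment is the Markov chain $(Z_t)_{t\ge0}$ on $\Z$ with $Z_0=0$
and
\[
\Prob_x(Z_{t+1}=k+1\mid Z_t=k)=\fp(x+k\alpha)=1-\Prob_x(Z_{t+1}=k-1\mid Z_t=k).
\]
We write $\E_x$ and $\Var_x$ for the corresponding mean and variance,
$X_t=x+Z_t\alpha$ for the induced process on $\T$, and $\Phi$ for the standard
normal distribution function.

\begin{definition}[Symmetric walks]
The function $\fp$ is \emph{symmetric} if $\int_\T\ln\fp=\int_\T\ln(1-\fp)$. The
set of symmetric functions, with the $C^\infty$ topology, is denoted by $\cP$.
\end{definition}

\begin{definition}[Liouville frequencies]
An irrational $\alpha$ is \emph{Liouville} if, for each $n$, infinitely many
integers $q\ge1$ satisfy $\operatorname{dist}(q\alpha,\Z)<q^{-n}$. Otherwise it
is \emph{Diophantine}.
\end{definition}

Diophantine walks obey the Central Limit Theorem. Dolgopyat, Fayad and Saprykina
\cite{DFS} discovered that for Liouville $\alpha$ and generic $\fp\in\cP$ the walk
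instead alternates between localization, one-sided drift and two-sided drift.
Our purpose is to give a simpler proof of this result.

The proof in \cite{DFS} adds a small function of period $1/q$ to an environment
with bounded potential. It restores the symmetry by an intermediate value
argument, computes the new potential approximately through ergodic sums, and
checks three general criteria. The criterion for one-sided drift rests on third
moments of exit times, a comparison with a periodic environment, Lorden's
inequality and a Berry--Esseen theorem for renewal processes. We keep the Baire
category scheme of \cite{DFS}, and its picture of a plateau between two wells, but
we choose the perturbations differently.

\smallskip
$\bullet$ \emph{We prescribe the potential.} If the probability of a step to the
right is $\rho(x-\alpha)/(\rho(x)+\rho(x-\alpha))$, then the potential along an
orbit is $\ln\rho$, up to an additive constant, and the symmetry is automatic.
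We perturb $\rho$ rather than $\fp$. One formula for $\rho$ gives both
localization and two-sided drift.

\smallskip
$\bullet$ \emph{We prescribe the drift.} A coordinate with increments $h$ moves
with constant speed $\delta$ when
$\fp(x)h(x)-(1-\fp(x))h(x-\alpha)=\delta$. Usually this equation is solved for
$h$. We fix $h$ and solve it for $\fp$. The resulting martingale has increments
bounded independently of $\delta$, so its Central Limit Theorem is uniform as
$\delta\to0$, and no rate of convergence is needed.

\medskip
\noindent{\sc Plan of the paper.} Section~\ref{sec.results} states the results
and discusses earlier work. Section~\ref{sec.prelim} introduces a dense family of
environments, and Section~\ref{sec.fixed} proves three lemmas on walks in a given
environment. The perturbations are constructed in Section~\ref{sec.qp}, which
proves the main theorem. Section~\ref{sec.B} obtains its annealed companion from
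the same formulas. Only textbook facts are assumed: the Baire and Lebesgue
density theorems, optional stopping, and the basic theory of convergence in law.

\section{Results}\label{sec.results}

\subsection{Diophantine walks.}
If $\alpha$ is Diophantine and $\fp\in\cP$, then $Z_t/\sqrt t$ converges in law to
a centered Gaussian; see Alili \cite{Al} and Sinai \cite{S2}. The reason is that
the potential is bounded. The Central Limit Theorem in a bounded potential is
treated in much greater generality by Dolgopyat and Goldsheid \cite{DG}. We do not
use these results.

\subsection{Liouville walks.}
The following is the main theorem of \cite{DFS}.

\begin{Main}\label{thA}
Let $\alpha$ be Liouville. There is a dense $G_\delta$ set $\cR\subset\cP$ such
that, for every $\fp\in\cR$ and Lebesgue almost every $x\in\T$, one can find
strictly increasing sequences of integers $(r_n)$, $(s_n)$, $(t_n)$ and positive
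numbers $\eps_n\to0$ with the following properties.

\smallskip
{\rm(a)} {\bf (Localization)} For $T=r_n$,
\[
\Prob_x\Big(\max_{t\le T}|Z_t|>16(\ln T)^2\Big)<T^{-2},
\qquad \Var_x(Z_T)<300(\ln T)^4 .
\]

{\rm(b)} {\bf (One-sided drift)} For $T=s_n$, the numbers $\mu=\E_x(Z_T)$ and
$\sigma=\sqrt{\Var_x(Z_T)}$ satisfy
\[
\mu>T^{1-\eps_n},\qquad
\Big|\frac{\ln\sigma}{\ln T}-\frac12\Big|<\eps_n,\qquad
\sup_{z\in\R}\Big|\Prob_x\Big(\frac{Z_T-\mu}{\sigma}<z\Big)-\Phi(z)\Big|<\eps_n .
\]

{\rm(c)} {\bf (Two-sided drift)} For $T=t_n$, there are
$b,b'\in[0.3\,T^{1/5},0.4\,T^{1/5}]$ with
\[
\Prob_x\big(|Z_T-b|<\eps_nT^{1/5}\big)>0.1,\qquad
\Prob_x\big(|Z_T+b'|<\eps_nT^{1/5}\big)>0.1 .
\]
\end{Main}

The second theorem of \cite{DFS} uses the same times for many points $x$. As in
the proof given there, these times depend on $\fp$.

\begin{Main}\label{thB}
Let $\alpha$ be Liouville. For every $\fp$ in a dense $G_\delta$ subset of $\cP$
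there are strictly increasing sequences of integers $(u_n)$, $(v_n)$ and positive
numbers $\sigma_n$ and $\eps_n\to0$ such that:

\smallskip
{\rm(a)} $|\Prob_x(Z_{u_n}<\sigma_n\sqrt{u_n}\,z)-\Phi(z)|<\eps_n$ for all
$x\in\T$ and $z\in\R$.

\smallskip
{\rm(b)} For $T=v_n$, the inequalities of Theorem~\ref{thA}{\rm(b)} hold on a set
of $x$ of measure $0.02$. On another set of measure $0.02$ they hold with
$\mu<-T^{1-\eps_n}$ in place of $\mu>T^{1-\eps_n}$.
\end{Main}

A short argument in \cite{DFS} deduces from these theorems that there is neither a
quenched nor an annealed limit law. We do not repeat it, and we do not consider
the results of \cite{DFS} on asymmetric walks or on generic frequencies.

\subsection{Related work.}
To our knowledge, the only earlier proof of Theorem~\ref{thA} is that of
\cite{DFS}. Trapping in wells of the potential goes back to Sinai \cite{S1}.
Lemma~\ref{lem.trap} and the exit probabilities in Lemma~\ref{lem.exit} are
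standard facts about reversible chains; see \cite{LP}. Harmonic coordinates are
due to Kozlov \cite{K}; for walks on $\Z$ see also Br\'emont \cite{Br}. Combining
them with a law of large numbers for $(X_t)$ is the usual route to the Central
Limit Theorem, followed for instance in \cite{DG}. The last step of
Lemma~\ref{lem.clt} is the classical proof of the martingale Central Limit Theorem
(see \cite{HH}), included for completeness. Perturbing a transfer function is in
the spirit of the conjugation method of Anosov and Katok \cite{AK}. Potentials
close to a large multiple of $\cos2\pi qx$ are used by Czudek \cite{Cz} to build
walks on higher-dimensional tori that are not uniquely ergodic.

\section{Preliminaries}\label{sec.prelim}

The irrational number $\alpha$ is fixed from now on. For a function $g$ on $\T$ we
put $g^-(x)=g(x-\alpha)$ and, once a point $x$ has been chosen,
$g_k=g(x+k\alpha)$.

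\subsection{Coboundaries.}
The map
\[
\lambda(\fp)=\ln\frac{1-\fp}{\fp}
\]
is a homeomorphism from $\cP$ onto the Fr\'echet space of smooth functions with
zero mean. In particular $\cP$ is a Baire space. Dividing Fourier coefficients by
$1-e^{-2\pi ik\alpha}$ gives the following fact.

\begin{itemize}
\item[$(*)$] A trigonometric polynomial with zero mean equals $g-g^-$ for some
trigonometric polynomial $g$. Hence every smooth function with zero mean is a
$C^\infty$ limit of such differences.
\end{itemize}
For a smooth function $\rho>0$ define
\begin{equation}\label{eq.cob}
\fp[\rho]=\frac{\rho^-}{\rho+\rho^-},\qquad\text{so that}\qquad
\lambda(\fp[\rho])=\ln\rho-\ln\rho^-\quad\text{and}\quad\fp[\rho]\in\cP .
\end{equation}
Let $\cH$ be the set of strictly positive trigonometric polynomials with mean $1$.

\begin{lemma}\label{lem.dense}
The functions $\fp[h]$, $h\in\cH$, are dense in $\cP$.
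\end{lemma}

\begin{proof}
By $(*)$ and \eqref{eq.cob}, the functions $\fp[e^g]$ are dense. Approximate $e^g$
in $C^\infty$ by a trigonometric polynomial and divide by its mean. The division
does not affect $\fp[\,\cdot\,]$.
\end{proof}

\subsection{The harmonic coordinate.}
Given $h\in\cH$ and $x\in\T$, define $Y:\Z\to\R$ by $Y(0)=0$ and
$Y(k+1)-Y(k)=h_k$. Applying $(*)$ to $h-1$ and telescoping, we get
\begin{equation}\label{eq.Y}
Y(k)=k+O(1).
\end{equation}
Here and below, the constants $C,c>0$ and those in $O(\cdot)$ may depend on $h$
and on other data that have been fixed. They never depend on $x$, $k$, $T$,
$\delta$ or $n$.

\section{Random walks in a fixed environment}\label{sec.fixed}

In \S\ref{ss.trap} and \S\ref{ss.exit}, $(\rho_k)_{k\in\Z}$ is a positive sequence,
and the walk steps from $k$ to $k+1$ with probability
$\rho_{k-1}/(\rho_{k-1}+\rho_k)$ and to $k-1$ otherwise. This includes the
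environments $(\fp[\rho],\alpha,x)$. The law of the walk started at $a$ is denoted
by $\Prob^a$.

\subsection{Traps.}\label{ss.trap}

\begin{lemma}\label{lem.trap}
Let $\pi_k=1/\rho_{k-1}+1/\rho_k$. For $k\ne a$,
\[
\Prob^a(Z\text{ visits $k$ by time }T)\le T\pi_k/\pi_a .
\]
\end{lemma}

\begin{proof}
Since $\pi_k\Prob^k(Z_1=k+1)=1/\rho_k=\pi_{k+1}\Prob^{k+1}(Z_1=k)$, the measure
$\pi$ is reversible. Thus $\pi_a\Prob^a(Z_t=k)=\pi_k\Prob^k(Z_t=a)\le\pi_k$. Sum
over $1\le t\le T$.
\end{proof}

\subsection{Exit from a hill.}\label{ss.exit}

\begin{lemma}\label{lem.exit}
Let $h\in\cH$, and let $b,b'$ be positive integers. Suppose that $\rho_k=h_kw_k$,
where $w_k$ is nondecreasing on $[-b',0]$ and nonincreasing on $[0,b]$. Let $\tau$
be the hitting time of $\{-b',b\}$. Then
\[
\E^0(\tau)\le C(b+b')^2,\qquad
\Prob^0(Z_\tau=b)=\sum_{-b'\le k<0}\rho_k\Big/\sum_{-b'\le k<b}\rho_k .
\]
\end{lemma}

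\begin{proof}
The mean increment of $Y(Z_t)$ from the site $k$ is
\[
\frac{\rho_{k-1}h_k-\rho_kh_{k-1}}{\rho_{k-1}+\rho_k}
=\frac{h_{k-1}h_k\,(w_{k-1}-w_k)}{\rho_{k-1}+\rho_k}.
\]
Its product with $Y(k)$ is nonnegative for $-b'<k<b$. So, until time $\tau$, the
mean increment of $Y(Z_t)^2$ is at least $(\min h)^2$. Hence
$(\min h)^2\,\E^0(\tau\wedge t)\le(\max h)^2(b+b')^2$ for all $t$, which gives the
first claim. If $F(k+1)-F(k)=\rho_k$, then $F(Z_t)$ is a martingale, and optional
stopping gives the second.
\end{proof}

\subsection{Environments with constant drift.}
For $h\in\cH$ and $|\delta|<\min h$, put
\begin{equation}\label{eq.pdelta}
\fp^\delta=\frac{h^-+\delta}{h+h^-},\qquad D=\Big(\int_\T\frac1h\Big)^{-1}.
\end{equation}
Note that $\fp^0=\fp[h]$. We do not require $\fp^\delta$ to be symmetric.

\begin{lemma}\label{lem.clt}
Fix $h\in\cH$ and consider the walk in the environment $(\fp^\delta,\alpha,x)$.
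Along any sequence of triples $(\delta,T,x)$ with $\delta\to0$ and $T\to\infty$,
\[
\E_x(Z_T)=\delta T+O(1),\qquad \frac{\Var_x(Z_T)}{T}\to D,\qquad
\frac{Z_T-\delta T}{\sqrt{DT}}\to\mathcal N(0,1)\ \text{ in law}.
\]
\end{lemma}

\begin{proof}
{\bf Step 1: the martingale.} Given the past, the next increment of $Y(Z_t)$ is
$h$ with probability $\fp^\delta$ and $-h^-$ otherwise, all functions being
evaluated at $X_t$. Its mean is exactly $\delta$, and its variance is
\[
V_t=\big((h-\delta)(h^-+\delta)\big)(X_t)=(hh^-)(X_t)+O(|\delta|).
\]
So $M_t=Y(Z_t)-\delta t$ is a martingale with uniformly bounded increments. By
\eqref{eq.Y},
\begin{equation}\label{eq.ZM}
Z_T=\delta T+M_T+O(1).
\end{equation}
This gives the formula for the mean. It also gives
$\|Z_T\|_2=O(|\delta|T+\sqrt T)=o(T)$, where $\|\cdot\|_2$ is the norm of
$L^2(\Prob_x)$.

\smallskip
{\bf Step 2: the quadratic variation.} Let $A_t=\sum_{l<t}V_l$. We claim that
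\begin{equation}\label{eq.LLN}
\|A_T/T-D\|_2\to0 .
\end{equation}
Put $\kappa=hh^-/(h+h^-)$. The function
$(hh^--D)/\kappa=h+h^--D(1/h+1/h^-)$ has zero mean. So, given $\eta>0$, fact $(*)$
provides a trigonometric polynomial $g$, independent of $(\delta,T,x)$, with
\[
|hh^--D-\kappa(g-g^-)|\le\eta\quad\text{on }\T .
\]
Define $G$ by $G(0)=0$ and $G(k+1)-G(k)=g_kh_k$. The mean increment of $G(Z_t)$ is
the value at $X_t$ of
\[
\fp^\delta gh-(1-\fp^\delta)g^-h^-=\kappa(g-g^-)+O(|\delta|).
\]
Therefore
\[
\sum_{t<T}\big(\kappa(g-g^-)\big)(X_t)=G(Z_T)-M'_T+O(|\delta|T),
\]
where $M'$ is a martingale with uniformly bounded increments and $M'_0=0$. Since
$|G(k)|\le C|k|$, all three terms on the right have $L^2$ norm $o(T)$. Hence
$\limsup\|A_T/T-D\|_2\le\eta$, and \eqref{eq.LLN} follows.

In particular $\E_x(M_T^2)=\E_x(A_T)=(D+o(1))T$. By \eqref{eq.ZM}, the standard
deviations of $Z_T$ and $M_T$ differ by $O(1)$. This proves the statement on the
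variance.

\smallskip
{\bf Step 3: the limit law.} Fix $\xi\in\R$ and let
\[
U_t=\exp\Big(\frac{i\xi M_t}{\sqrt T}+\frac{\xi^2A_t}{2T}\Big),\qquad 0\le t\le T .
\]
These variables are uniformly bounded, and Taylor's formula gives
\[
\E_x(U_{t+1}\mid Z_0,\dots,Z_t)
=U_t\,e^{\xi^2V_t/(2T)}\Big(1-\frac{\xi^2V_t}{2T}+O(T^{-3/2})\Big)
=U_t+O(T^{-3/2}).
\]
Thus $\E_x(U_T)\to1$. By \eqref{eq.LLN}, this means that
$\E_x(e^{i\xi M_T/\sqrt T})\to e^{-D\xi^2/2}$. We conclude by \eqref{eq.ZM}.
\end{proof}

Since $\Phi$ is continuous, the distribution functions in Lemma~\ref{lem.clt}
converge uniformly in $z$. By the first two statements of the lemma, this remains
true when $Z_T$ is normalized by its own mean and standard deviation. Since the
points $x$ are arbitrary, all these limits are uniform in $x$.

\section{Quasi-periodic environments}\label{sec.qp}

Now let $\alpha$ be Liouville. Choose nonzero integers $q_n$, of either sign, and
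real numbers $N_n$ such that
\[
|q_n|\to\infty,\qquad N_n\ge|q_n|^n,\qquad q_n\alpha\equiv 1/N_n\pmod 1 .
\]
Then
\begin{equation}\label{eq.small}
|q_n|^lN_n^{-\gamma}\to0\qquad\text{for all }l\ge0\text{ and }\gamma>0 .
\end{equation}

\subsection{The $G_\delta$ argument.}\label{ss.baire}
For an integer $T\ge2$ and $\eps>0$, let $\cC_1(T,\eps)$, $\cC_2(T,\eps)$ and
$\cC_3(T,\eps)$ be the sets of pairs $(\fp,x)\in\cP\times\T$ that satisfy,
respectively, the conclusions (a), (b) and (c) of Theorem~\ref{thA} at time $T$,
with $\eps$ in place of $\eps_n$.

These sets are open. Indeed, there are finitely many paths of length $T$, their
probabilities are positive and continuous in $(\fp,x)$, and all the inequalities
are strict. The supremum in (b) is continuous because it is the largest of the
numbers
\[
\Big|\Prob_x(Z_T<k)-\Phi\Big(\frac{k-\mu}\sigma\Big)\Big|,\qquad
\Big|\Prob_x(Z_T\le k)-\Phi\Big(\frac{k-\mu}\sigma\Big)\Big|,\qquad |k|\le T .
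\]

Consider the arcs $I_1=[0.49,0.51]$ and $I_2=I_3=[-0.01,0.01]$ of $\T$.

\begin{proposition}\label{prop.main}
Let $h\in\cH$, $j\in\{1,2,3\}$ and $0<\eps<1$. There are functions $\fp_n\in\cP$
converging to $\fp[h]$ and integers $T_n\to\infty$ such that, for all large $n$,
\[
q_nx\in I_j\quad\Longrightarrow\quad(\fp_n,x)\in\cC_j(T_n,\eps).
\]
\end{proposition}

We first deduce the main theorem from this proposition.

\begin{proof}[Proof of Theorem~\ref{thA}]
For $m\ge2$, let $\cR_{j,m}$ consist of the $\fp\in\cP$ for which there are $n\ge m$
and $T\ge m$ such that $(\fp,x)\in\cC_j(T,1/m)$ whenever $q_nx\in I_j$. This set is
open because $\{x:q_nx\in I_j\}$ is compact. It is dense by Lemma~\ref{lem.dense}
and Proposition~\ref{prop.main}. So $\cR=\bigcap_{j,m}\cR_{j,m}$ is a dense
$G_\delta$ set.

Fix $\fp\in\cR$ and $j$. Let $n(m)$ and $T(m)$ be the integers provided by
$\cR_{j,m}$, and put $E_m=\{x:q_{n(m)}x\in I_j\}$. Since $|q_{n(m)}|\to\infty$, we
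have $\Leb(E_m\cap J)\to0.02\Leb(J)$ for every arc $J$. Hence, for each $m_0$, the
complement of $\bigcup_{m\ge m_0}E_m$ fills at most a fraction $0.98$ of any arc.
By the Lebesgue density theorem it is a null set. Thus almost every $x$ lies in
infinitely many $E_m$, and $(\fp,x)\in\cC_j(T(m),1/m)$ for all these $m$. Passing
to a subsequence along which $m$ and $T(m)$ increase strictly, for each $j=1,2,3$,
we obtain the three sequences of times, with $\eps_n=1/n$.
\end{proof}

It remains to prove Proposition~\ref{prop.main}. Fix once and for all a smooth even
function $W:\T\to[-1,0]$ that vanishes on $[-\frac14,\frac14]$ and is strictly
decreasing on $[\frac14,\frac12]$. We drop the index from $q_n$, $N_n$ and $T_n$.
All limits are taken as $n\to\infty$ and are uniform in $x$. If
$\theta\equiv qx\pmod1$, then
\begin{equation}\label{eq.orbit}
q(x+k\alpha)\equiv\theta+k/N\pmod 1 .
\end{equation}

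\subsection{Perturbation of the potential.}\label{ss.wells}
For $j=1$ and $j=3$ we take
\[
\fp_n=\fp[\rho]\in\cP,\qquad \rho(x)=h(x)\exp\big(N^{2/3}W(qx)\big).
\]
By \eqref{eq.cob},
\[
\lambda(\fp_n)(x)-\lambda(\fp[h])(x)=N^{2/3}\big(W(qx)-W(qx-1/N)\big).
\]
The $l$-th derivative of this function is bounded by
$|q|^lN^{-1/3}\max|W^{(l+1)}|$. So $\fp_n\to\fp[h]$ by \eqref{eq.small}.

By \eqref{eq.orbit}, along the orbit of $x$ we have
\[
\rho_k=h_kw_k,\qquad w_k=\exp\big(N^{2/3}W(\theta+k/N)\big).
\]
Since $|\ln w_k-\ln w_{k-1}|\le C$, the product $\pi_kw_k$ lies between two positive
constants. Lemma~\ref{lem.trap} therefore gives, for $k\neq a$,
\begin{equation}\label{eq.trap}
\Prob^a(Z\text{ visits $k$ by time }T)\le
CT\exp\Big(-N^{2/3}\big[W(\theta+k/N)-W(\theta+a/N)\big]\Big).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop.main} for $j=1$]
Let $\theta\in[0.49,0.51]$, $K=\lfloor N/2\rfloor$ and
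$T=\lceil e^{\sqrt N}\rceil$. For large $n$ we have $W(\theta\pm K/N)=0$, while
$W(\theta)\le W(0.49)<0$. By \eqref{eq.trap},
\[
\Prob_x\Big(\max_{t\le T}|Z_t|\ge K\Big)\le CTe^{-cN^{2/3}}<T^{-2}.
\]
Since $K\le(\ln T)^2$, this is the first inequality in (a). As $|Z_T|\le T$, it also
gives $\Var_x(Z_T)\le\E_x(Z_T^2)\le(\ln T)^4+1$, which implies the second.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.main} for $j=3$]
Let $|\theta|\le0.01$, and put
\[
b=\lfloor(\tfrac12-\theta)N\rfloor,\qquad
b'=\lfloor(\tfrac12+\theta)N\rfloor,\qquad
T=\lceil(3N/2)^5\rceil .
\]
For large $n$, both $b/T^{1/5}$ and $b'/T^{1/5}$ lie in $[0.32,0.34]$.

If $-b'\le k\le b$, then $\theta+k/N\in[-\frac12,\frac12]$, so
Lemma~\ref{lem.exit} applies. It gives $\Prob_x(\tau>T)\le CN^2/T\to0$. Moreover
$w_k\le1$ for all $k$, with equality when $|k|\le0.24N$. Hence, by \eqref{eq.Y},
\[
\sum_{-b'\le k<b}\rho_k\le N+O(1),\qquad
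\min\Big(\sum_{-b'\le k<0}\rho_k,\ \sum_{0\le k<b}\rho_k\Big)\ge0.24N-O(1).
\]
So each of the events $\{\tau\le T,\ Z_\tau=b\}$ and $\{\tau\le T,\ Z_\tau=-b'\}$
has probability at least $0.24-o(1)$.

Let $a\in\{b,-b'\}$ and $L=\lfloor\eps N\rfloor$. Since
$\theta+a/N=\pm\frac12+O(1/N)$,
\[
W\big(\theta+(a\pm L)/N\big)-W(\theta+a/N)\to W(\tfrac12+\eps)-W(\tfrac12)>0 .
\]
By \eqref{eq.trap}, the walk started at $a$ reaches $a\pm L$ by time $T$ with
probability at most $CTe^{-cN^{2/3}}\to0$. The strong Markov property at $\tau$ now
yields
\[
\Prob_x(|Z_T-a|<L)\ge0.24-o(1).
\]
As $L<\eps T^{1/5}$, this proves (c) for large $n$.
\end{proof}

\subsection{Perturbation of the drift.}\label{ss.drift}

\begin{proof}[Proof of Proposition~\ref{prop.main} for $j=2$]
Let $\delta=N^{-\eps/2}$ and $T=\lfloor N/5\rfloor$, with $n$ so large that
$\delta<\min h$. The function
\[
f=\lambda(\fp^\delta)=\ln(h-\delta)-\ln(h^-+\delta)
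\]
tends to $\lambda(\fp[h])$ in $C^\infty$, and $\int_\T f=O(\delta)$. We remove its
mean in a region that the walk will not reach, by defining $\fp_n$ through
\begin{equation}\label{eq.corr}
\lambda(\fp_n)(x)=f(x)-\frac{\int_\T f}{\int_\T W}\,W(qx).
\end{equation}
The right-hand side has zero mean, so $\fp_n\in\cP$. The $l$-th derivative of the
last term is $O(\delta|q|^l)$, so $\fp_n\to\fp[h]$ by \eqref{eq.small}.

If $|\theta|\le0.01$ and $|k|\le T$, then $W(\theta+k/N)=0$, and therefore
$\fp_n(x+k\alpha)=\fp^\delta(x+k\alpha)$. Up to time $T$, the walk thus has the same
law as the walk of Lemma~\ref{lem.clt}. Consequently
$\mu=\delta T+O(1)\ge cT^{1-\eps/2}$ and $\sigma^2/T\to D$, and the distribution
function of $(Z_T-\mu)/\sigma$ tends uniformly to $\Phi$. This gives (b) for large
$n$.
\end{proof}

The proof of Theorem~\ref{thA} is complete.

\begin{remark}
Taking $\delta=-N^{-\eps/2}$ gives a negative drift in (b). The exponent $1/5$ in (c)
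can be replaced by any $\beta\in(0,\frac12)$: take $T=\lceil(3N/2)^{1/\beta}\rceil$,
so that $N^2/T$ still tends to $0$.
\end{remark}

\section{Proof of Theorem \ref{thB}}\label{sec.B}

Fix $m\ge2$, and consider the $\fp\in\cP$ for which
\[
\sup_{x,z}|\Prob_x(Z_T<\sigma\sqrt T\,z)-\Phi(z)|<1/m
\]
for some $T\ge m$ and $\sigma>0$. They form an open set, as in \S\ref{ss.baire}. By
Lemma~\ref{lem.clt} with $\delta=0$, this set contains every $\fp[h]$, $h\in\cH$, so
it is dense.

Next consider the $\fp\in\cP$ for which there are $n$ and $T\ge m$ such that
$(\fp,x)\in\cC_2(T,1/m)$ when $q_nx\in[0.14,0.16]$, and the same holds with negative
drift when $q_nx\in[-0.16,-0.14]$. This set is open as well. To see that it is
dense, fix a smooth function $\varphi$ on $\T$ equal to $1$ on $[0.05,0.25]$ and to
$-1$ on $[-0.25,-0.05]$. Repeat \S\ref{ss.drift} with $\eps=1/m$ and
$T=\lfloor N/20\rfloor$, replacing the constant $\delta$ in \eqref{eq.pdelta} by the
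function $\delta\varphi(qx)$. This function tends to $0$ in $C^\infty$ by
\eqref{eq.small}, and we still have $\int_\T f=O(\delta)$. So \eqref{eq.corr} again
defines functions $\fp_n\in\cP$ tending to $\fp[h]$. If
$\pm\theta\in[0.14,0.16]$ and $|k|\le T$, then $\pm(\theta+k/N)\in[0.09,0.21]$, and
hence $\fp_n(x+k\alpha)=\fp^{\pm\delta}(x+k\alpha)$. Lemma~\ref{lem.clt} gives the
required inequalities for large $n$.

Intersecting these open dense sets over all $m$, and passing to strictly increasing
subsequences of times, proves the theorem. \qed

\end{document}
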